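\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title[Extended Li\'enard systems]
{Two limit cycles and a sharp threshold\\ for a family of extended Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit cycles of $\dot x=y-\lambda|y|^m(x^3-x),$ $\dot y=-x,$
for every real $m>1$ and every $\lambda.$ There are two values
$0<\lambda_\infty<\lambda^*$ such that the system has exactly one limit cycle
for $0<|\lambda|\le\lambda_\infty,$ exactly two for
$\lambda_\infty<|\lambda|<\lambda^*,$ a double one for $|\lambda|=\lambda^*,$
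and none for $|\lambda|>\lambda^*.$ For every $m\ge2$ we improve the upper bound
for $\lambda^*$ of Gasull and Giacomini. The new bound is asymptotically exact,
and $\lambda^*\sim 3^{9/4}(2e^5)^{-1/2}(3/m)^{m/2}$ as $m\to\infty.$ The count
of limit cycles comes from a general criterion, which only requires the sign
changes of an explicit function of one variable.
\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th problem is difficult even for a single
one-parameter family, especially when the limit cycle is not unique. In this
paper we solve it for the family
\begin{equation}\label{eq:main}
\begin{cases}
\dot x=y-\lambda |y|^{m}(x^3-x),\\
\dot y=-x,
\end{cases}
\end{equation}
where $m>1$ is real. Apart from $m=0,$ which gives the van der Pol equation,
these are all the exponents for which the vector field is of class
$\mathcal C^1.$ For $\lambda=0$ the system is a linear center, and the change
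$(x,t)\to(-x,-t)$ reverses the sign of $\lambda.$ So we take $\lambda>0.$

The family was introduced by Villari and Zanolin, who studied the existence and
non-existence of limit cycles for it and for related systems
(\cite{VZ1,VZ2}). For integer $m\ge2,$ Gasull and Giacomini (\cite{GG}) proved
that there is at least one limit cycle when $\lambda$ is small. Using the
Bendixson--Dulac theorem, they also proved that there is none when
\[
\lambda\ge\lambda_0(m):=\frac3{\sqrt2}\Big(\frac3m\Big)^{m/2}.
\]
This leaves three questions, which as far as we know have remained open. How
many limit cycles are there? Do the parameters with limit cycles form an
interval? What is the true size of this set?

Theorem~\ref{th:bif} answers the first two. Limit cycles exist exactly on an
interval $(0,\lambda^*(m)],$ and their maximum number is two for every $m>1.$
The second one comes from infinity at a value
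$\lambda_\infty(m)\in(0,\lambda^*(m)),$ and the two collide at $\lambda^*(m).$
Theorem~\ref{th:size} answers the third. It gives an explicit upper bound for
$\lambda^*(m),$ smaller than $\lambda_0(m)$ for all $m\ge2,$ and shows that this
bound is asymptotically exact:
\[
\lambda^*(m)=\frac{3^{9/4}}{\sqrt2\,e^{5/2}}\Big(\frac3m\Big)^{m/2}
\Big(1+O\Big(\frac1m\Big)\Big).
\]
Thus the order found in \cite{GG} is the right one, and the optimal asymptotic
constant is $0.687\ldots$ instead of $2.121\ldots$ Moreover,
$\lambda_\infty(m)/\lambda^*(m)$ tends to zero exponentially. So for large $m$
there are two limit cycles on almost all of the interval.

The bound on the number of limit cycles comes from the following criterion,
proved in Section~\ref{se:pre}. The multiplicity of a periodic orbit is its
multiplicity as a fixed point of the return map.

\begin{theorem}\label{th:crit}
Consider the system
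\begin{equation}\label{eq:gen}
\dot x=y+f(y)x-g(y)x^3,\qquad \dot y=-x,
\end{equation}
where $f$ and $g$ are even, of class $\mathcal C^1$ on $\R$ and
$\mathcal C^\infty$ on $\R\setminus\{0\},$ and $f(0)=0.$ Assume that on
$(0,\infty)$ the function
\[
H:=27y^2g-2f^3-9\Big(y\frac{df}{dy}-f\Big)
\]
has only isolated zeros and changes sign exactly $j$ times, with $j\le2.$ Then
\eqref{eq:gen} has at most $j$ periodic orbits, counted with multiplicity.
\end{theorem}

For \eqref{eq:main} we have
\begin{equation}\label{eq:H}
H(y)=\lambda y^m\big(27y^2-9(m-1)-2\lambda^2y^{2m}\big).
\end{equation}
This trinomial is the one that appears in the Bendixson--Dulac computation of
\cite{GG}. It gives $j=0$ for $\lambda\ge\lambda_0(m),$ which is their
non-existence result, and $j=2$ for $0<\lambda<\lambda_0(m).$

The function $H$ arises from the classical reduction of \eqref{eq:gen} to an
Abel equation without quadratic term. The closest result that we know is due to
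Chen, Xiao and Zhang (\cite[Sec.~2.2]{CXZ}). They use an equivalent reduction
for generalized Kukles systems, not necessarily symmetric. For \eqref{eq:gen},
and under an additional regularity assumption, it gives uniqueness and
hyperbolicity when $j=1,$ for the limit cycles lying in $\{3+xf(y)/y>0\}.$ The
essentially new case of Theorem~\ref{th:crit} is $j=2.$ We treat it by showing
that all double cycles have the same type of semi-stability. This strategy goes
back to Rychkov (\cite{Ry}), and it has been used for Abel equations in
\cite{BFO,YHL}. What makes it work here is identity \eqref{eq:I3} below.

\section{Preliminary results}\label{se:pre}

In this section we deal with system \eqref{eq:gen}. From now on a prime denotes
the derivative with respect to $u=y^2/2.$ Other partial derivatives are written
as subscripts.

\subsection{Reduction to an Abel equation}

On $y>0,$ $x\ne0,$ the variable $w=-1/x$ satisfies
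\begin{equation}\label{eq:abel}
w'=w^3-\vp w^2+\psi,\qquad \vp(u)=\frac{f(y)}y,\quad \psi(u)=\frac{g(y)}y.
\end{equation}
Here $\vp$ extends continuously by $\vp(0)=0,$ and $\psi$ is integrable at
$u=0.$ With $y$ as independent variable, the equation is regular at $y=0.$

Fix $A>0$ and put $U=A^2/2.$ With $v=-x,$ the orbit through $(0,A)$ is locally
the solution of
\[
\frac{du}{dv}=\frac{-v}{1-\vp v+\psi v^3},\qquad u|_{v=0}=U.
\]
It is smooth in $(v,U),$ and $2(U-u)=v^2+\frac23\vp(U)v^3+O(v^4).$ The square
root of this expression, taken with the sign of $v,$ is a smooth coordinate on
the orbit. Hence the arcs $x<0$ and $x>0$ give two solutions $a(u,U)$ and
$b(u,U)$ of \eqref{eq:abel}, of the form
\begin{equation}\label{eq:loc}
a=\frac1\eps+h(\eps,U),\qquad b=-\frac1\eps+h(-\eps,U),\qquad
\eps=\sqrt{2(U-u)},
\end{equation}
where $h$ is smooth near $\eps=0$ and $h(0,U)=\vp(U)/3.$

Since $|w|'\ge-|\vp|^3-|\psi|,$ both solutions extend backwards to $u=0,$ and
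$a>b.$ They and their derivatives with respect to $U$ are continuous on
$0\le u<U.$ The functions $\alpha=-a_U$ and $\beta=b_U$ are positive near $u=U$
and solve linear homogeneous equations, so they are positive on $[0,U).$ We
define
\[
c=\frac{a+b}2-\frac\vp3,\qquad r=\frac{a-b}2>0,\qquad
L=\log\frac\beta\alpha,\qquad D(U)=c(0,U).
\]

\begin{lemma}\label{le:D}
Each periodic orbit of \eqref{eq:gen} contains exactly one point $(0,A)$ with
$A>0.$ We call $A$ its amplitude. Then $U=A^2/2$ is a zero of $D,$ with the same
multiplicity as the orbit. The orbit is attracting if $D_U(U)<0$ and repelling
if $D_U(U)>0.$ If $g(y)>0$ for $y\neq0,$ every zero of $D$ comes from a periodic
orbit.
\end{lemma}

\begin{proof}
A periodic orbit $\gamma$ surrounds the origin, which is the only equilibrium.
It cuts each of the four open semi-axes once, because they are transversal to
the flow. The curve $-\gamma$ is also a periodic orbit and encloses the same
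area, so $-\gamma=\gamma.$

The orbits near $\gamma$ cross the upper half-plane from $(-p,0)$ to $(q,0),$
where $p=1/a(0,U)$ and $q=-1/b(0,U).$ We have $p_U>0,$ $q_U>0$ and $q-p=2pqD.$
By symmetry, $p=q$ on $\gamma$ and the return map is the second iterate of the
increasing map $p\mapsto q.$ This proves the first assertions.

If $\psi>0,$ a solution of \eqref{eq:abel} that is non-negative at some point is
positive afterwards. Thus $b<0$ on $[0,U).$ If $D(U)=0,$ then $a=-b>0$ at $u=0,$
and so $a>0$ on $[0,U).$ Hence $a$ and $b$ describe an arc of orbit joining two
opposite points, and this orbit is periodic.
\end{proof}

\subsection{Three integral identities}

The variable $z=w-\vp/3$ satisfies
\[
z'=z^3-\frac{\vp^2}3z+k,\qquad
k:=\psi-\frac{2\vp^3}{27}-\frac{\vp'}3=\frac{H(y)}{27y^3}.
\]
Since $c\pm r$ are solutions of this equation, we get
\begin{equation}\label{eq:cr}
c'=Qc+k,\qquad r'=r\Big(3c^2+r^2-\frac{\vp^2}3\Big),\qquad L'=-12cr,
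\end{equation}
where $Q=c^2+3r^2-\vp^2/3.$ We also have
\begin{equation}\label{eq:cU}
2c_U=\beta-\alpha=\alpha(e^L-1).
\end{equation}
For fixed $U$ we put $K(u)=\exp(-\int_0^uQ).$ As $Q\sim3/\eps^2,$ this function
tends to $0$ when $u\to U.$

\begin{lemma}
For $0\le u<U,$ with the integrals taken in the first variable,
\begin{align}
Kc&=-\int_u^U Kk,\label{eq:I1}\\
L&=12\int_u^U rc,\label{eq:I2}\\
L_U+\frac{2c_U}r&=8\int_u^U rc_U.\label{eq:I3}
\end{align}
\end{lemma}

\begin{proof}
Differentiation with respect to $U$ at fixed $u$ acts on functions of $(\eps,U)$
as $\partial_U+\eps^{-1}\partial_\eps.$ So \eqref{eq:loc} gives
$\alpha=\eps^{-3}N(\eps,U)$ and $\beta=\eps^{-3}N(-\eps,U),$ where
$N=1-\eps^2h_\eps-\eps^3h_U.$ Thus $L$ is smooth in $(\eps,U),$ odd in $\eps$
and $O(\eps^2).$ Therefore it is $\eps^3$ times a smooth function. As $u\to U$
we obtain
\[
c=O(\eps^2),\quad r\sim1/\eps,\quad L=O(\eps^3),\quad c_U=O(1),\quad
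L_U=O(\eps).
\]
Hence the three left-hand sides tend to zero. Now \eqref{eq:I1} and
\eqref{eq:I2} follow from \eqref{eq:cr}. Differentiating \eqref{eq:cr} with
respect to $U$ gives
\[
c_U'=\Big(3c^2+3r^2-\frac{\vp^2}3\Big)c_U+6crr_U,\qquad
L_U'=-12rc_U-12cr_U.
\]
Then $(c_U/r)'=2rc_U+6cr_U,$ and so $(L_U+2c_U/r)'=-8rc_U.$ This proves
\eqref{eq:I3}.
\end{proof}

\begin{lemma}\label{le:key}
Assume that $k$ has isolated zeros and that $c(u_0,U)=0,$ where $0\le u_0<U.$
Then $k$ changes sign in $(u_0,U).$ Let $\tau=\pm1$ be its sign just to the left
of $U.$
\begin{enumerate}[(i)]
\item If $k$ changes sign exactly once in $(u_0,U),$ then $\tau c_U(u_0,U)<0.$
\item If it changes sign exactly twice and $c_U(u_0,U)=0,$ then
$\tau c_{UU}(u_0,U)<0.$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Kc$ vanishes at $u_0$ and at $U,$ and $(Kc)'=Kk.$ So $k$ changes
sign. We take $\tau=-1$; for $\tau=1$ all the signs below are reversed.

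$(i)$ The function $Kc$ increases and then decreases, so $c>0$ on $(u_0,U).$ By
\eqref{eq:I2} and \eqref{eq:cU}, $c_U(u_0,U)>0.$

$(ii)$ Now $Kc$ decreases, increases and decreases. So $c$ is first negative and
then positive, and $L$ first increases and then decreases. By \eqref{eq:cU}, $L$
vanishes at $u_0,$ and it also vanishes at $U.$ Hence $L>0$ and $c_U>0$ on
$(u_0,U).$ By \eqref{eq:cU} and \eqref{eq:I3}, at $(u_0,U)$ we have
\[
2c_{UU}=\alpha L_U=8\alpha\int_{u_0}^Urc_U>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:crit}}

By Lemma~\ref{le:D} it suffices to count the zeros of $D.$ By
Lemma~\ref{le:key} there are none when $j=0.$ When $j=1,$ the derivative $D_U$
has the same strict sign at all of them, so there is at most one, and it is
simple.

Let $j=2,$ and let $u_1<u_2$ be the points where $k$ changes sign. The change
$(x,t)\to(-x,-t)$ replaces $(f,g,H)$ by $(-f,-g,-H).$ So we can assume that the
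successive signs of $k$ are $-,+,-.$ By \eqref{eq:I1}, $D>0$ on $(0,u_1].$ By
Lemma~\ref{le:key}, for each $u\in[0,u_1),$
\begin{equation}\label{eq:min}
c(u,U)=c_U(u,U)=0\quad\Longrightarrow\quad c_{UU}(u,U)>0.
\end{equation}
In particular, each zero of $D$ is either simple or a non-degenerate minimum.

Suppose that $D$ has at least three zeros, counted with multiplicity. If the
first one is double, $D$ is positive just after it. If the first one is simple,
so is the second, and $D$ is positive just after the second. In both cases there
is a further zero. So $D$ has two zeros $U_1<U_2,$ larger than $u_1,$ and is
positive between them. Consider the continuous function
\[
M(u)=\max_{U_1\le U\le U_2}c(u,U),\qquad 0\le u\le u_1,
\]
which satisfies $M(0)>0.$ Since $Kc$ is strictly decreasing on $[0,u_1],$
\begin{equation}\label{eq:ends}
c(u,U_1)<0\quad\text{and}\quad c(u,U_2)<0\qquad\text{for }0<u\le u_1.
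\end{equation}
By Lemma~\ref{le:key}, every zero of $U\mapsto c(u_1,U)$ is larger than $u_2,$
and $c_U>0$ there. Together with $c(u_1,U_2)<0,$ this gives $M(u_1)<0.$ Hence
$M(u)=0$ for some $u\in(0,u_1).$ By \eqref{eq:ends} this maximum is attained at
an interior point, where $c=c_U=0$ and $c_{UU}\le0.$ This contradicts
\eqref{eq:min}. \qed

\section{Extended Li\'enard systems}

We return to system \eqref{eq:main}, with $m>1$ and $\lambda>0.$ Writing
$n=(m-1)/y^2,$ we have
\[
\vp=\psi=\lambda y^{m-1},\qquad \vp'=n\vp,\qquad
k=\vp\Big(1-\frac n3-\frac{2\vp^2}{27}\Big).
\]
By Lemma~\ref{le:D}, the periodic orbits correspond exactly to the zeros of $D.$
The trinomial in \eqref{eq:H} is strictly concave in $y^2.$ By Bernoulli's
inequality,
\begin{equation}\label{eq:ber}
3\xi-(m-1)\le(3\xi/m)^m\qquad\text{for }\xi\ge0,
\end{equation}
so the trinomial is non-positive when $\lambda\ge\lambda_0(m).$ Hence, by
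Theorem~\ref{th:crit}, there are always at most two periodic orbits, counted
with multiplicity, and there are none for $\lambda\ge\lambda_0(m).$

\subsection{The bifurcation diagram}

\begin{theorem}\label{th:bif}
For each real $m>1$ there are values
\[
\frac{(m-1)^{-(m-1)/2}}{\sqrt2}\le\lambda_\infty(m)<\lambda^*(m)<\lambda_0(m)
\]
such that the periodic orbits of \eqref{eq:main} are exactly the following.
\begin{enumerate}[(i)]
\item For $0<\lambda\le\lambda_\infty,$ one limit cycle, hyperbolic and
attracting.
\item For $\lambda_\infty<\lambda<\lambda^*,$ two hyperbolic limit cycles. The
inner one is attracting. The outer one is repelling, and its amplitude tends to
infinity as $\lambda\downarrow\lambda_\infty.$
\item For $\lambda=\lambda^*,$ one limit cycle, double and semi-stable.
\item For $\lambda>\lambda^*,$ none.
\end{enumerate}
\end{theorem}

We need three lemmas. The first one shows that the periodic orbits of the whole
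family are parameterized by $\mu=\lambda A^m.$

\begin{lemma}\label{le:Lam}
There is a continuous function $\Lambda:(0,\infty)\to(0,\lambda_0(m)),$ with
$\Lambda(0^+)=0,$ such that for all $\lambda,A>0,$
\[
\operatorname{sign}D(A^2/2)=
\operatorname{sign}\big(\lambda-\Lambda(\lambda A^m)\big).
\]
\end{lemma}

\begin{proof}
Fix $\mu>0$ and let $A$ vary, with $\lambda=\mu A^{-m}.$ Dividing $x$ and $y$ by
$A,$ equation \eqref{eq:abel} becomes
\[
w'=w^3-\tilde\vp w^2+A^2\tilde\vp,\qquad \tilde\vp=\mu y^{m-1}.
\]
Its solutions $\tilde a,\tilde b$ that blow up at $u=1/2$ satisfy
$\tilde a(0)+\tilde b(0)=2AD(A^2/2).$ This quantity is continuous in $(\mu,A).$

Both $\tilde a$ and $\tilde b$ are strictly decreasing in $A.$ Indeed, let
$A_2>A_1$ and let $\delta$ be the solution for $A_2$ minus the corresponding one
for $A_1.$ Then $\delta'=G\delta+(A_2^2-A_1^2)\tilde\vp,$ for a continuous
function $G$ that is positive near $u=1/2.$ Also $\delta\to0$ as $u\to1/2,$ by
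\eqref{eq:loc}. So $\delta\exp(-\int_0^uG)$ increases strictly to $0,$ and
$\delta<0.$

If $3A^2\le m-1,$ then $k<0$ on $(0,A^2/2),$ and $D>0$ by \eqref{eq:I1}. For
$A\ge1,$ monotonicity gives $\tilde a\le C$ on $[0,1/4],$ with $C$ independent
of $A.$ If $\tilde a(0)>0,$ then $\tilde a$ stays positive, and integrating the
equation gives $C\ge(A^2-C^2)\int_0^{1/4}\tilde\vp.$ This fails for large $A.$
Since $\tilde b(0)<0,$ we get $D<0$ for large $A.$

Hence $D$ vanishes for exactly one value $A=\mathcal A(\mu),$ where it passes
from positive to negative. This value is continuous in $\mu,$ and
$3\mathcal A^2>m-1.$ The function $\Lambda(\mu)=\mu\mathcal A(\mu)^{-m}$ has the
stated properties.
\end{proof}

\begin{lemma}\label{le:shape}
On a periodic orbit of \eqref{eq:main}, for $0<u<U,$
\[
a'>0>b'\qquad\text{and}\qquad 0<a+b<\vp.
\]
In particular, $-\vp/3<c<\vp/6.$
\end{lemma}

\begin{proof}
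Recall that $a>0>b,$ and let $w$ be one of them. Where $w'=0$ we have
$w''=n\vp(1-w^2)=-nw^3.$ So every critical point of $|w|$ is a strict local
maximum. As $|w|\to\infty$ when $u\to U,$ there is no critical point, and
$|w|'>0.$

With $S=a+b$ and $G=a^2-ab+b^2,$ we have
\[
S'=GS+\vp(2-a^2-b^2),\qquad (S-\vp)'=G(S-\vp)+\vp(2-ab-n).
\]
After multiplication by $\exp(-\int_0^uG),$ both $S$ and $S-\vp$ vanish at $u=0$
and at $u=U.$ Since $2-a^2-b^2$ is strictly decreasing, the first product
increases and then decreases, so $S>0.$ Since $2-ab-n$ is strictly increasing,
the second one decreases and then increases, so $S<\vp.$
\end{proof}

\begin{lemma}\label{le:large}
Fix $m>1.$ For all large $\mu$ we have
$\Lambda(\mu)>(m-1)^{-(m-1)/2}/\sqrt2,$ and $D_U>0$ at the corresponding
periodic orbit.
\end{lemma}

\begin{proof}
Put $\lambda=\Lambda(\mu).$ Since $\lambda<\lambda_0(m),$ the amplitude $A$
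tends to infinity with $\mu.$ Let $u_0=(m-1)/2,$ so that $n=u_0/u,$ and assume
that $U\ge8u_0.$

The function $\eta=a-\vp$ satisfies $\eta'=a^2\eta+(1-n)\vp.$ Suppose that
$\eta(u_0)\ge0.$ Then $\eta>0$ and $\eta'\ge\eta^3+(1-n)\vp$ on $(u_0,U).$ Using
the second term on $[U/4,U/2]$ and the first one on $[U/2,U),$ we get
\[
2^{-m-3}\mu A\le\eta(U/2)\le\sqrt2/A.
\]
This is false for large $\mu.$ Therefore $|b|<a<\vp$ at $u_0.$ At this point,
$b'<0$ gives $\vp(1-b^2)<|b|^3<\vp b^2.$ Hence $\vp(u_0)>|b(u_0)|>1/\sqrt2,$
which is the first assertion.

It follows that there is $u_*,$ independent of the large value $\mu,$ such that
$\vp\ge12$ for $u\ge u_*.$ On $[u_*,U)$ we have $k<0,$ and so $c>0$ by
\eqref{eq:I1}. On the same interval, $w^3-\vp w^2+\vp<0$ for
$2\le w\le5\vp/6,$ because the convex function $w-\vp+\vp/w^2$ is negative at
both ends. As $a'>0,$ the graph of $a$ does not meet this band. As $a\to\infty,$
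it lies above it, so $a>5\vp/6$ on $[u_*,U).$

Next, $|b|'\ge|b|^3$ whenever $|b|\ge1,$ so $|b|<1$ for $u<U-1/2.$ Thus, on
$[u_*,U-1/2)$ we have $c>\vp/12-1/2\ge1/2$ and $r>5.$ On $[0,u_*]$ we have
$|c|\le\vp/3$ and $r\le\vp/2+1,$ which are bounded independently of $\mu.$ By
\eqref{eq:I2}, $L(0,U)\to+\infty$ as $\mu\to\infty.$ By \eqref{eq:cU}, $D_U>0$
for large $\mu.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bif}]
The periodic orbits correspond to the solutions of $\Lambda(\mu)=\lambda,$ so
$\Lambda$ takes each value at most twice. Since $\Lambda>0$ and
$\Lambda(0^+)=0,$ there are no $\mu_1<\mu_2<\mu_3$ with
$\Lambda(\mu_2)<\min\{\Lambda(\mu_1),\Lambda(\mu_3)\},$ for otherwise some value
would be taken three times. Hence either $\Lambda$ is strictly increasing, or it
increases strictly up to some $\mu^*$ and then decreases strictly.

In the first case, by Lemma~\ref{le:Lam}, $D$ would pass from positive to
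negative at each of its zeros. This contradicts Lemma~\ref{le:large}. So the
second case holds, and we put
\[
\lambda^*=\Lambda(\mu^*),\qquad \lambda_\infty=\lim_{\mu\to\infty}\Lambda(\mu).
\]
The lower bound for $\lambda_\infty$ is given by Lemma~\ref{le:large}. The
number of periodic orbits in each case, and the behavior of the outer amplitude
$(\mu/\lambda)^{1/m},$ are read from the graph of $\Lambda.$ The function $D$
changes sign at its zeros when $\lambda<\lambda^*,$ and does not when
$\lambda=\lambda^*.$ As the multiplicities are at most two, the zeros are simple
in the former case and double in the latter. The stabilities follow from
Lemmas~\ref{le:D} and~\ref{le:Lam}.
\end{proof}

\subsection{About the size of the interval}

Let $X$ be a random variable on $(0,1)$ with density proportional to
$s^{(m-3)/2}(1-s)^{3/2}.$ Its mean is $\E X=(m-1)/(m+4).$ We define
\begin{align*}
\rho_m&=\frac{\E(X^m)}{\E X}=
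\frac{\Gamma\big(\frac{3m-1}2\big)\,\Gamma\big(\frac{m+6}2\big)}
{\Gamma\big(\frac{3m+4}2\big)\,\Gamma\big(\frac{m+1}2\big)},\\
\kappa_m&=\frac{\E(X^m)}{(\E X)^m}=\rho_m\Big(\frac{m+4}{m-1}\Big)^{m-1}.
\end{align*}
By Jensen's inequality $\kappa_m>1,$ and by Stirling's formula
\begin{equation}\label{eq:stir}
\rho_m=3^{-5/2}+O(1/m),\qquad \kappa_m=3^{-5/2}e^5+O(1/m).
\end{equation}

\begin{theorem}\label{th:size}
The values of Theorem~\ref{th:bif} satisfy the following.
\begin{enumerate}[(i)]
\item For every real $m\ge2,$
\[
\lambda^*(m)<\frac3{\sqrt{2\kappa_m}}\Big(\frac3m\Big)^{m/2}.
\]
\item As $m\to\infty,$ both sides of this inequality are equal to
\[
\frac{3^{9/4}}{\sqrt2\,e^{5/2}}\Big(\frac3m\Big)^{m/2}
\Big(1+O\Big(\frac1m\Big)\Big).
\]
\item There is $q\in(0,1)$ such that $\lambda_\infty(m)\le q^m\lambda^*(m)$ for
all large $m.$
\end{enumerate}
\end{theorem}

Given a periodic orbit of amplitude $A,$ let $Z$ be a random variable on $(0,1)$
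with density proportional to $s^{(m-3)/2}K(Us).$ By \eqref{eq:I1},
$\int_0^UKk=0.$ In view of \eqref{eq:H}, this means that
\begin{equation}\label{eq:mom}
3A^2\,\E Z=m-1+\tfrac29\mu^2\,\E(Z^m),\qquad \mu=\lambda A^m.
\end{equation}
The next two lemmas allow us to compare $Z$ with $X.$

\begin{lemma}\label{le:amp}
For every $m>1,$ every periodic orbit of \eqref{eq:main} satisfies
\[
e^{-\mu^2/m}\le\frac{3A^2-(m-1)}{5+\frac29\rho_m\mu^2}\le e^{\mu^2/m}.
\]
\end{lemma}

\begin{proof}
Put $I=\int_0^U\vp^2=\mu^2/(2m).$ By \eqref{eq:cr},
\[
(r^{-2})'=-2+\Big(\frac23\vp^2-6c^2\Big)r^{-2},\qquad
\big(\log(Kr^3)\big)'=8c^2-\frac23\vp^2.
\]
By Lemma~\ref{le:shape}, $c^2\le\vp^2/9.$ Solving the first equation, with
$r^{-2}=0$ at $u=U,$ gives
\[
e^{-2I/3}\le\frac{r^{-2}}{2(U-u)}\le1.
\]
By the second equation, the quotient of any two values of $Kr^3$ is at most
$e^{2I/3}.$ So the quotient of any two values of $K(u)/(U-u)^{3/2}$ is at most
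$e^{5I/3}\le e^{\mu^2/m}.$ Now \eqref{eq:mom} can be written as
\[
3A^2-(m-1)=\frac{\E\big((m-1)(1-Z)+\frac29\mu^2Z^m\big)}{\E Z}.
\]
Replacing $Z$ by $X$ multiplies this quotient by a factor between
$e^{-\mu^2/m}$ and $e^{\mu^2/m},$ and turns it into $5+\frac29\rho_m\mu^2.$
\end{proof}

\begin{lemma}\label{le:conv}
Assume that $m\ge2,$ that $\lambda\ge\lambda_0(m)/\sqrt{\kappa_m},$ and that
\eqref{eq:main} has a periodic orbit. Then the corresponding function $K^{2/3}$
is strictly convex on $(0,U).$
\end{lemma}

\begin{proof}
\emph{Step 1: a bound for $\kappa_m.$} Since $X^m\le X^2,$
\[
\log\kappa_m\le\omega(m):=\log\frac{m+1}{m+6}+(m-1)\log\frac{m+4}{m-1}.
\]
Both summands are concave in $m.$ So $\omega$ lies below its tangent line at
$m=3,$ where its value is $\log\frac{49}9=1.694\ldots$ and its slope is
$\frac5{36}+\log\frac72-\frac57=0.677\ldots<\log2.$ At $m=2$ this line takes the
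value $1.017\ldots<\log3.$ Therefore
\[
\kappa_m<3\cdot2^{m-2}\le\min\{2^m,3^{m-1}\}.
\]
Put $\zeta=2\vp^2/27.$ For $p>0,$ the weighted inequality between the arithmetic
and geometric means gives
\[
pn+\zeta\ge m\Big(\frac{2\lambda^2}{27}p^{m-1}\Big)^{1/m}
\ge\Big(\frac{(3p)^{m-1}}{\kappa_m}\Big)^{1/m}.
\]
Taking $p=1/3$ and $p=1$ we obtain
\begin{equation}\label{eq:nz}
n/3+\zeta>1/2,\qquad n+\zeta>1.
\end{equation}

\emph{Step 2: bounds for $r.$} Put $\sigma=(a+b)/(2\vp).$ By
Lemma~\ref{le:shape}, $0<\sigma<1/2.$ At a zero of $a-2\vp/3,$ its derivative
equals $\vp(1-2\zeta-2n/3),$ which is negative by \eqref{eq:nz}. Since
$a\to\infty,$ it follows that $a>2\vp/3$ on $(0,U).$ That is,
\begin{equation}\label{eq:rlow}
r>(2-3\sigma)\vp/3.
\end{equation}
The equations for $a=\sigma\vp+r$ and $b=\sigma\vp-r$ give
\begin{align*}
\sigma'&=1-(1-3\sigma)r^2-\sigma^2(1-\sigma)\vp^2-n\sigma<1-(1-3\sigma)r^2,\\
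r'&=r\big(r^2-\sigma(2-3\sigma)\vp^2\big).
\end{align*}
Hence $Y=(1-5\sigma)r^2$ satisfies
\[
\frac{Y'}{r^2}>7Y-5+2\sigma\big(5r^2-(1-5\sigma)(2-3\sigma)\vp^2\big)>7Y-5,
\]
where we have used \eqref{eq:rlow} and $\frac59(2-3\sigma)>1-5\sigma.$ If
$Y\ge5/7$ at some point, then $Y$ increases from there on. But $\sigma\to1/3$
and $Y\to-\infty$ as $u\to U.$ So $Y<5/7$ on $(0,U).$

\emph{Step 3: convexity.} We have $(K^{2/3})''=\frac23K^{2/3}\vp^2W,$ where
$W=(\frac23Q^2-Q')/\vp^2.$ Put $\theta=c/\vp=\sigma-1/3.$ From \eqref{eq:cr} we
compute
\[
W=\Big(\frac23-20\theta^2\Big)r^2-2\theta+\frac23(1+\theta)n
+\big((1+\theta)^2+2\theta^2(1-9\theta^2)\big)\zeta.
\]
As $|\theta|<1/3,$ the coefficients of $n$ and $\zeta$ are at least $4/9.$ By
\eqref{eq:nz},
\[
W>\Big(\frac{10}9-2\sigma\Big)-\Big(20\theta^2-\frac23\Big)r^2,
\]
and the first bracket is positive. If $\sigma\ge1/6,$ then $|\theta|\le1/6,$ the
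second bracket is negative, and $W>0.$ If $\sigma<1/6,$ then
\[
\frac75(1-5\sigma)\Big(\frac{10}9-2\sigma\Big)-\Big(20\theta^2-\frac23\Big)
=\sigma\Big(\frac{124}{45}-6\sigma\Big)>0.
\]
So $W>(\frac{10}9-2\sigma)(1-\frac75Y)>0,$ by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:size}]
$(i)$ Suppose that there is a periodic orbit for some
$\lambda\ge\lambda_0(m)/\sqrt{\kappa_m}.$ Choose $R>0$ with $\E(RX)=\E Z.$ We
compare the moments of $Z$ and $RX$ by counting the crossings of their
densities, as in Karlin and Novikoff (\cite{KN}).

On $(0,\infty)$ these densities are, respectively,
\[
s^{(m-3)/2}\chi(s)^{3/2}\qquad\text{and}\qquad
s^{(m-3)/2}\max\{\ell(s),0\}^{3/2}.
\]
Here $\ell$ is affine and decreasing, and $\chi$ is a positive multiple of
$K(Us)^{2/3},$ extended by zero for $s\ge1.$ By Lemma~\ref{le:conv}, and since
$K\to0$ at $U,$ the function $\chi$ is convex, and strictly so on $(0,1).$ In
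particular the two densities are different. So the set where the first is
smaller than the second, which is $J=\{\chi<\ell\},$ is a non-empty bounded
interval.

Let $\ell_1$ be the affine function that agrees with $s^m$ at the ends of $J.$
The product of $s^m-\ell_1(s)$ and the first density minus the second is
non-negative, and it is positive inside $J.$ Since
$\E\ell_1(Z)=\E\ell_1(RX),$ integrating this product gives
\[
\E(Z^m)>\E\big((RX)^m\big)=\kappa_m(\E Z)^m.
\]
Put $\xi=A^2\,\E Z.$ Then \eqref{eq:mom} and \eqref{eq:ber} give
\[
\tfrac29\lambda^2\kappa_m\xi^m<3\xi-(m-1)\le(3\xi/m)^m.
\]
Thus $\lambda<\lambda_0(m)/\sqrt{\kappa_m},$ a contradiction. Since there is a
periodic orbit for $\lambda=\lambda^*,$ item $(i)$ follows.

$(ii)$ By \eqref{eq:stir}, the upper bound in $(i)$ has the stated form. For a
lower bound take $\bar\mu=3^{9/4}/\sqrt2,$ so that
$\frac29\rho_m\bar\mu^2=1+O(1/m).$ By Lemma~\ref{le:amp}, the periodic orbit
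with $\mu=\bar\mu$ has $3A^2=m+5+O(1/m).$ Hence
\[
\lambda^*(m)\ge\Lambda(\bar\mu)=\bar\mu A^{-m}
=\bar\mu\,e^{-5/2}\Big(\frac3m\Big)^{m/2}\big(1+O(1/m)\big).
\]

$(iii)$ Take $\mu=\sqrt m.$ By Lemma~\ref{le:amp} and \eqref{eq:stir}, there is
$\delta>0$ such that $3A^2\ge(1+\delta)m$ for all large $m.$ So
\[
\Lambda(\sqrt m)\le\sqrt m\,(1+\delta)^{-m/2}\Big(\frac3m\Big)^{m/2}.
\]
For large $m$ this is smaller than $\Lambda(\bar\mu),$ while $\sqrt m>\bar\mu.$
Therefore $\sqrt m$ lies in the interval where $\Lambda$ decreases, and
$\lambda_\infty<\Lambda(\sqrt m).$ The result follows from $(ii).$
\end{proof}

\begin{remark}
For $m=2,$ system \eqref{eq:main} is polynomial of degree five and
$\kappa_2=9/4.$ We obtain
\[
1/\sqrt2\le\lambda_\infty(2)<\lambda^*(2)<3/\sqrt2\approx2.121.
\]
The bound of \cite{GG} is approximately $3.182,$ and the numerical study in
\cite{VZ1} places the threshold between $1.474$ and $1.475.$ For any $m>1,$
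letting $\mu\to0$ in Lemma~\ref{le:amp} recovers the radius $\sqrt{(m+4)/3}$
obtained in \cite{GG} from the Melnikov function.
\end{remark}

\begin{remark}
We have not determined the exact asymptotic behavior of the smaller bifurcation
value. Theorems~\ref{th:bif} and~\ref{th:size} show that all the limit points of
$m\,\lambda_\infty(m)^{2/m},$ as $m\to\infty,$ lie in $[1,3),$ whereas
$m\,\lambda^*(m)^{2/m}\to3.$
\end{remark}

\end{document}
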